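\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\res}{{\upharpoonright}}

\begin{document}

\begin{center}
\textbf{\LARGE A short construction of a Borel\\[0.3em] maximal cofinitary group}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{Abstract}

We give a short, self-contained proof in $ZF$ of the theorem of Horowitz
and Shelah that some maximal cofinitary group is Borel.
\end{center}

\section*{Introduction}

Zorn's lemma produces many kinds of maximal almost disjoint objects, but
it says nothing about how simply they can be defined. For mad families of
subsets of $\omega$, Mathias showed that a simple definition is impossible:

\textbf{Theorem ([Ma]):} An infinite mad family cannot be analytic.

Functions behave differently. Two functions on $\omega$ are eventually
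different if they agree at only finitely many points, and Horowitz and
Shelah proved:

\textbf{Theorem ([HS1]):} In $ZF$, some maximal eventually different family
in $\omega^\omega$ is Borel.

The corresponding problem for maximal cofinitary groups (Definition 1) is
harder, since every word in the generators has to be controlled. Kastermans
[Ka] obtained a coanalytic example from $V=L$. The problem was then solved
by Horowitz and Shelah, and their result was sharpened by Schrittesser and
by Mejak and Schrittesser:

\textbf{Theorem ([HS2]):} In $ZF$, some maximal cofinitary group is Borel.

\textbf{Theorem ([Sc2], [MS]):} In $ZF$, such a group can be taken to be
arithmetical ([Sc2]), and even $\Sigma^0_2$ ([MS]).

The purpose of this paper is a simpler proof of the theorem of [HS2]. The
simplest earlier proof known to us is that of [Sc2]. Like it, ours gives an
arithmetical group. We do not recover the $\Sigma^0_2$ bound.

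The plan is that of [HS2]. One starts with a free cofinitary group on
continuum many generators that acts on finite blocks, and alters the
generator coding a permutation $f$ so that it copies some values of $f$.
The ideas of examining the lowest block met by a cycle, and of using many
points of a block to survive the alterations, also come from [HS2]. Our
form of the initial action (Claim 4), and the use of almost disjoint sets
of blocks, follow [Sc2]. The device of copying at the maximal points of a
partial order comes from Schrittesser's treatment [Sc1] of [HS1]; see also
[Sb, Section 4]. Related orders appear in [Sc2] and [MS].

Two changes shorten the proof. First, the earlier constructions alter a
generator at three points for each copied value. We compose it with a
transposition instead, and then the proof that the group is cofinitary no
longer splits into cases. Second, we colour the points of each block
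according to the word that describes the permutation there, and we only
copy at a point whose colour is frequent. This one use of the pigeonhole
principle replaces the Ramsey arguments and the auxiliary ideal of [HS2],
as well as the cooperativeness and superspacedness requirements of [Sc2]
and [MS]. It also shows that the group is Borel. No result from the cited
papers is used below.

\section*{The main theorem}

\textbf{Definition 1:} Let $S_\infty$ be the group of permutations of
$\omega$. A subgroup of $S_\infty$ is \emph{cofinitary} if each of its
elements other than the identity has finitely many fixed points. It is
\emph{maximal cofinitary} if, in addition, no larger subgroup is cofinitary.

\textbf{Theorem 2 ($ZF$):} Some maximal cofinitary group $G$ is Borel.
Moreover, $G$ can be taken to be arithmetical, free on continuum many
generators, and such that every $f\in S_\infty$ agrees with some element of
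$G$ at infinitely many points.

The group is given in Definition 10, and the theorem follows from Claims 8,
11 and 12.

Convention: A \emph{word} over a set $S$ is a formal product
$w=s_1^{e_1}\cdots s_k^{e_k}$ with $s_i\in S$ and $e_i=\pm1$. Its length
is $|w|=k$, which may be $0$. If the $s_i$ are binary sequences of length
at least $n$, then $w\res n$ is the word
$(s_1\res n)^{e_1}\cdots(s_k\res n)^{e_k}$, \emph{with no cancellation
performed}. Permutations are composed from right to left.

\textbf{Definition 3:}

a. $W_n$ is the finite set of reduced words of length at most $n$ over
$2^n$, the set of binary sequences of length $n$. If $w$ is a reduced word
over $2^\omega$, then $w\res n\in W_n$ for all large $n$.

b. Fix a recursive enumeration $(s_n:n<\omega)$ of $2^{<\omega}$ without
repetitions. For $x\in2^\omega$ let $A_x=\{n: s_n\subseteq x\}$. Each $A_x$
is infinite, and $A_x\cap A_y$ is finite when $x\neq y$.

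c. Using a recursive pairing function, regard each $x\in2^\omega$ as a
subset of $\omega\times\omega$. If this set is the graph of a permutation,
let $f_x$ be that permutation. Otherwise let $f_x$ be the identity. Thus
$x\mapsto f_x$ maps $2^\omega$ onto $S_\infty$.

\textbf{Claim 4:} There is a recursive sequence consisting of consecutive
finite intervals $I_n$ that partition $\omega$, and of actions on $I_n$ of
the free group over $2^n$, such that, writing $I_{<n}=\bigcup_{m<n}I_m$:

a. If $u\neq v$ are in $W_n$ and $a\in I_n$, then $u\cdot a\neq v\cdot a$.

b. $|I_n|\geq 2|I_{<n}|+(n+1)^2(|W_n|+1)$.

\textbf{Proof:} For $s\in2^n$, left multiplication by $s$ in the free group
restricts to a partial injection of $W_n$ into itself. Extend it to a
permutation $\phi(s)$ of $W_n$, and extend $\phi$ to a homomorphism from the
free group to $Sym(W_n)$. For $u\in W_n$, the permutation $\phi(u)$ sends
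the empty word to $u$, so $\phi$ is injective on $W_n$. Hence the action
$u\cdot\sigma=\phi(u)\sigma$ on the finite set $Sym(W_n)$ satisfies (a).
Let $I_n$ consist of enough disjoint copies of this action to satisfy (b).
All these choices are from finite sets and can be made recursively.
$\square$

\textbf{Definition and claim 5:}

a. For $x\in2^\omega$, define $g_x\in S_\infty$ by
$g_x(a)=(x\res n)\cdot a$ for $a\in I_n$. For a word
$w=x_1^{e_1}\cdots x_k^{e_k}$ over $2^\omega$, let
$g_w=g_{x_1}^{e_1}\cdots g_{x_k}^{e_k}$. So $g_w$ permutes each $I_n$, and
acts there as $w\res n$.

b. For $h\in S_\infty$ let
\[
J_n(h)=I_n\setminus\bigl(h[I_{<n}]\cup h^{-1}[I_{<n}]\bigr).
\]
The \emph{$h$-colour} of $a\in J_n(h)$ is the word $u\in W_n$ with
$h(a)=u\cdot a$, if there is one, and is the symbol $*$ otherwise.

c. Some $h$-colour is taken by at least $(n+1)^2$ points of $J_n(h)$. Let
$t_n(h)$ be the first such colour in a fixed recursive ordering, and let
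$a_n(h)$ be the least point of $J_n(h)$ that has this colour.

\textbf{Proof:} The word in (b) is unique by 4(a). For (c), there are
$|W_n|+1$ colours, and $|J_n(h)|\geq(n+1)^2(|W_n|+1)$ by 4(b). $\square$

We now alter the generators. To make $g_x$ agree with $f_x$ at a point $a$,
it is enough to interchange $a$ and $g_x^{-1}f_x(a)$ before applying $g_x$.

\textbf{Definition and claim 6:} Let $x\in2^\omega$.

a. Put $h_x=g_x^{-1}f_x$, and
\[
t^x_n=t_n(h_x),\qquad a^x_n=a_n(h_x),\qquad b^x_n=h_x(a^x_n).
\]

b. The sets $\{a^x_n,b^x_n\}$, $n<\omega$, are pairwise disjoint. Also
$a^x_n\in I_n$ and $b^x_n\notin I_{<n}$. (We allow $a^x_n=b^x_n$.)

c. Write $n\prec_x m$ if $n<m$, both $t^x_n$ and $t^x_m$ are words, and
$t^x_m\res n=t^x_n$. Let
\[
B_x=\{n\in A_x:\text{there is no $m\in A_x$ with $n\prec_x m$}\}.
\]

d. Let $\tau_x$ interchange $a^x_n$ and $b^x_n$ for each $n\in B_x$, and
fix all other points. Put
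\[
\hat g_x=g_x\tau_x .
\]
Then $\hat g_x(a^x_n)=f_x(a^x_n)$ for $n\in B_x$. For a word
$w=x_1^{e_1}\cdots x_k^{e_k}$ over $2^\omega$, let
$\hat g_w=\hat g_{x_1}^{e_1}\cdots\hat g_{x_k}^{e_k}$.

\textbf{Proof:} Since $a^x_n\in J_n(h_x)$, neither $a^x_n$ nor $b^x_n$ lies
in $I_{<n}\cup h_x[I_{<n}]$. This set contains $a^x_m$ and $b^x_m$ for all
$m<n$, which gives (b). So $\tau_x$ is well defined and is its own inverse.
For $n\in B_x$ we have $\hat g_x(a^x_n)=g_xh_x(a^x_n)=f_x(a^x_n)$.
$\square$

\textbf{Claim 7:} Let $w$ be a word over $2^\omega$.

a. For each $x$, there are only finitely many $n\in B_x$ with
$g_w(a^x_n)=b^x_n$.

b. If $|w|\leq n$, then $\hat g_w$ and $g_w$ differ at fewer than $(n+1)^2$
points of $I_n$.

\textbf{Proof:} a. We may assume that $w$ is reduced, so that
$w\res n\in W_n$ for all large $n$. For such $n$, the equation
$g_w(a^x_n)=b^x_n$ says that $a^x_n$ has $h_x$-colour $w\res n$, that is,
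$t^x_n=w\res n$. If this held for two members $n<m$ of $B_x$, we would have
$n\prec_x m$, contrary to the definition of $B_x$.

b. By 6(b), the set $\{a^x_m,b^x_m\}$ meets $I_n$ in at most one point if
$m<n$, and misses $I_n$ if $m>n$. So each $\tau_x$ moves at most $n+2$
points of $I_n$. Hence, for $e=\pm1$, the maps $\hat g_x^{e}$ and $g_x^{e}$
differ at no more than $n+2$ points of $I_n$. As every $g_v$ permutes
$I_n$, induction on $|w|$ shows that $\hat g_w$ and $g_w$ differ at no more
than $|w|(n+2)$ points of $I_n$. Finally, $n(n+2)<(n+1)^2$. $\square$

\textbf{Claim 8:} If $w$ is a nonempty reduced word over $2^\omega$, then
$\hat g_w$ has finitely many fixed points.

\textbf{Proof:} Conjugation preserves the number of fixed points, so we may
assume that $w$ is cyclically reduced. Let $X$ be the set of
$x\in2^\omega$ that occur in $w$, and let $V$ be the finite set of nonempty
reduced words over $X$ of length at most $|w|$. By 4(a), 7(a) and 3(b)
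respectively, there is $N$ such that for all $n\geq N$:

1. If $v\in V$, then $g_v$ has no fixed point in $I_n$.

2. If $v\in V$, $x\in X$ and $n\in B_x$, then $g_v(a^x_n)\neq b^x_n$.

3. There is at most one $x\in X$ with $n\in B_x$.

Write $\hat g_w$ as a product of $2|w|$ factors by substituting $g_x\tau_x$
for $x$ and $\tau_xg_x^{-1}$ for $x^{-1}$. Applying the factors one at a
time to a fixed point of $\hat g_w$ gives a closed walk, made of $g$-steps
and $\tau$-steps. Each partial product is injective, so only finitely many
fixed points have walks that meet $I_{<N}$. Suppose that some fixed point
has a walk that avoids $I_{<N}$. Let $n\geq N$ be least such that this walk
meets $I_n$.

Call a $\tau$-step a \emph{jump} if it moves the current point. Only a jump
can pass from one interval to another. Some jump has an endpoint in $I_n$.
Otherwise the walk would stay in $I_n$ and have no jumps, so $g_w$ would
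have a fixed point in $I_n$, contrary to (1).

Any jump with an endpoint in $I_n$ is a $\tau_x$-step between $a^x_m$ and
$b^x_m$, for some $x\in X$ and $m\in B_x$. Here $m\geq n$ because the walk
visits $a^x_m\in I_m$, and $m\leq n$ because neither endpoint lies in
$I_{<m}$. So $m=n$, and by (3) all these jumps have the same $x$. Thus they
are all $\tau_x$-steps between $a=a^x_n$ and $b=b^x_n$.

Choose one of them. Reversing the walk if necessary, which replaces $w$ by
$w^{-1}$, we may assume that it ends at $a$. From there, follow the walk
cyclically until the next jump begins (this may be the same jump again).
This stretch of the walk stays in $I_n$, so the next jump is also a
$\tau_x$-step, and it begins at $a$ or at $b$. Therefore
\[
g_v(a)\in\{a,b\},
\]
where $v$ is the word formed by the $g$-steps of the stretch. Now $v$ is a
subword of a cyclic shift of $w$, so it is reduced. It is also nonempty,
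since two $\tau_x$-steps with no $g$-step between them could only come from
a cyclically adjacent pair $xx^{-1}$ in $w$. So $v\in V$, which contradicts
(1) or (2). $\square$

\textbf{Claim 9:} The relation $\hat g_x(p)=q$ is arithmetical in $(x,p,q)$.

\textbf{Proof:} Being the graph of a permutation is an arithmetical
property, so the relations $f_x(p)=q$ and $h_x(p)=q$ are arithmetical. The
values $t_n(h)$ and $a_n(h)$ are computed from $n$ and $h\res I_{<n+1}$.
The definitions of $B_x$ and $\tau_x$ add only quantifiers over $\omega$.
$\square$

\textbf{Definition 10:}
$G=\{\hat g_w: w\text{ is a word over }2^\omega\}$.

By Claim 8, $G$ is a cofinitary group, and the $\hat g_x$ generate it
freely.

\textbf{Claim 11:} Every $f\in S_\infty$ agrees with some $g\in G$ at
infinitely many points. Consequently, $G$ is maximal cofinitary.

\textbf{Proof:} Take $x$ with $f_x=f$.

\textbf{Case I: $B_x$ is infinite.} By 6(d), $f$ agrees with $\hat g_x$ at
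$a^x_n$ for every $n\in B_x$.

\textbf{Case II: $B_x$ is finite.} Start from an element $n_0$ of $A_x$
that lies above all elements of $B_x$, and let $n_{i+1}$ be the least
$m\in A_x$ with $n_i\prec_x m$. The words $t^x_{n_i}$ have the same length
and the same exponents, and their letters extend one another. Taking unions
letter by letter, we get a word $w$ over $2^\omega$ with
$w\res n_i=t^x_{n_i}$ for all $i$.

By 5(c), at least $(n_i+1)^2$ points $a\in I_{n_i}$ satisfy
$h_x(a)=g_w(a)$, that is, $f(a)=g_{xw}(a)$. If $n_i>|w|$, then by 7(b) one
of these points also satisfies $g_{xw}(a)=\hat g_{xw}(a)$. So $f$ agrees
with $\hat g_{xw}$ at infinitely many points.

For the last assertion, let $f$ belong to a cofinitary group
$H\supseteq G$, and take $g\in G$ as above. Then $g^{-1}f\in H$ has
infinitely many fixed points, so $f=g\in G$. $\square$

\textbf{Claim 12:} $G$ is arithmetical, and hence Borel.

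\textbf{Proof:} For $f\in S_\infty$ and $i\geq1$, define
$y_i(f)\in2^\omega$ as follows: $y_i(f)(j)=1$ iff, for all large $n$,
$t_n(f)$ is a word that has an $i$-th letter $s^{\pm1}$, and $s(j)=1$. This
is an arithmetical condition on $(f,i,j)$.

Suppose that $f=\hat g_w$, where $w=x_1^{e_1}\cdots x_k^{e_k}$ is reduced,
and let $n$ be so large that $w\res n\in W_n$. By 7(b), fewer than
$(n+1)^2$ points of $J_n(f)$ have an $f$-colour other than $w\res n$. So
$t_n(f)=w\res n$ for all large $n$, and therefore $y_i(f)=x_i$ for
$1\leq i\leq k$. It follows that for $f\in S_\infty$,
\[
f\in G\iff \exists k\ \exists e_1,\dots,e_k\in\{1,-1\}\quad
f=\hat g_{y_1(f)}^{e_1}\cdots\hat g_{y_k(f)}^{e_k},
\]
the implication from right to left being trivial. The equation on the right
says that for every $p$ there is a finite sequence $p_0,\dots,p_k$ with
$p_k=p$, $p_0=f(p)$ and $\hat g_{y_i(f)}^{e_i}(p_i)=p_{i-1}$ for
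$1\leq i\leq k$. By Claim 9, this gives an arithmetical definition of $G$.
$\square$

\section*{References}

[HS1] Haim Horowitz and Saharon Shelah, A Borel maximal eventually
different family, Ann. Pure Appl. Logic \textbf{175} (2024), no. 1, 103334.
arXiv:1605.07123.

[HS2] Haim Horowitz and Saharon Shelah, A Borel maximal cofinitary group,
J. Symb. Log. \textbf{90} (2025), no. 2, 808--821. arXiv:1610.01344.

[Ka] Bart Kastermans, The complexity of maximal cofinitary groups, Proc.
Amer. Math. Soc. \textbf{137} (2009), no. 1, 307--316.

[Ma] A. R. D. Mathias, Happy families, Ann. Math. Logic \textbf{12} (1977),
no. 1, 59--111.

[MS] Severin Mejak and David Schrittesser, Definability of maximal
cofinitary groups, arXiv:2212.05318.

[Sb] Lukas Schembecker, Productivity of maximal eventually different
families, arXiv:2606.18137.

[Sc1] David Schrittesser, On Horowitz and Shelah's Borel maximal eventually
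different family, RIMS K\^oky\^uroku \textbf{2042} (2017), 99--106.
arXiv:1703.01806.

[Sc2] David Schrittesser, Constructing maximal cofinitary groups, Nagoya
Math. J. (2023). arXiv:2105.11318.

\end{document}
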